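# A short proof of the weighted improved Poincaré inequality on John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Drelichman and Durán on weighted Poincaré inequalities with powers of the distance to the boundary. We slide a ball along a John curve until a level set of the function fills exactly half of it. This gives one $L^1$ inequality, from which the unweighted, one-weight and two-weight cases all follow, including the endpoints $p=1$ and $\alpha=1$. No representation formula, fractional integral or weighted norm inequality is quoted.

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$ be a bounded John domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Thus there are $x_0\in\Omega$ and $\delta,L>0$ such that each $x\in\Omega$ admits a continuous curve $\gamma:[0,1]\to\Omega$ with

$$
\gamma(0)=x,\qquad \gamma(1)=x_0,\qquad |\gamma(t)-x|\le Lt,\qquad d(\gamma(t))\ge\delta t. \tag{1}
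$$

Throughout, $f:\Omega\to\mathbb R$ is locally Lipschitz and $c$ is a median of $f$ on $B(x_0,\delta/2)$. That is, each of the sets $\{f>c\}$ and $\{f<c\}$ fills at most half of that ball.

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and $\lambda Q$ is the concentric dilate. Fix a half-open cube $Q_0\supset\Omega$, and let $\mathcal D$ be the family of its dyadic subcubes, including $Q_0$. We use the convention $0\cdot\infty=0$.

**Theorem 1.** Let $0\le\alpha\le1$, $1\le p\le q<\infty$ and $m=n-1+\alpha$. Let $u,v:\mathbb R^n\to[0,\infty)$ be measurable, and put $d\mu=u^q\,dx$. Suppose that for all cubes $Q$

$$
\|u\|_{L^q(Q)}\,\|v^{-1}\|_{L^{p'}(Q\cap\Omega)}\le K\,\ell(Q)^{m}, \tag{2}
$$

and that one of the following holds.

- **(a)** $p=1$.
- **(b)** $1<p<q$, and $\mu$ is reverse doubling: for some $\eta,\theta\in(0,1)$ and all $Q$, $\mu(\eta Q)\le\theta\mu(Q)$.
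- **(c)** $p>1$, and for some $s\in(q,\infty)$, (2) holds with $\|u\|_{L^q(Q)}$ replaced by the larger quantity $|Q|^{1/q-1/s}\|u\|_{L^s(Q)}$.
- **(d)** $p>1$, and there is $A$ such that $\mu(Q)\le A\mu(F)$ whenever $F\subset Q$ and $|F|\ge|Q|/2$.

Then, with $C$ independent of $f$,

$$
\|(f-c)\,u\|_{L^q(\Omega)}\le CK\,\big\||\nabla f|\,d^\alpha v\big\|_{L^p(\Omega)}. \tag{3}
$$

In cases (a), (c) and (d), the hypotheses are needed only for cubes $Q\subset3Q_0$.

Cases (b) and (c) contain the main theorem of Drelichman and Durán [DD, Theorem 4.1]. Cases (a) and (d) contain their other five theorems. Section 4 checks this. It also corrects three misprinted hypotheses in the arXiv text of [DD] and shows that the corrections are necessary.

### Previous proofs

Hurri-Syrjänen [Hu] proved the unweighted inequality on John domains. Chua [C] proved weighted versions with $\alpha=0$. Both used chains of cubes.

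The simplest proof I know of the whole theorem is that of [DD]. It uses a representation formula built on a measurable family of John curves, and then quotes the weighted estimates it needs:

- the two-weight theorem of Sawyer and Wheeden [SW] for fractional integrals;
- the strong and weak one-weight theorems of Muckenhoupt and Wheeden [MW];
- weighted maximal theorems, for $\alpha=1$;
- the "weak implies strong" theorem [Ha], for $p=1$.

Later approaches use self-improvement or sparse domination. Chua and Wheeden [CW] developed a general self-improvement theory on $s$-John domains for reverse doubling measures. Martínez-Perales [MP] obtained a version of (c) for doubling $\mu$, by self-improvement on cubes followed by chaining. He notes that this does not recover all the weights of [DD]. Kurki and Vähäkangas [KV] combine sparse domination with chaining, also under a doubling hypothesis. Lorist and Wagenaar [LW] recently simplified the two-weight theory on cubes, using $A_\infty$ hypotheses in the critical case.

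### What is new

The contribution is the proof, which occupies Sections 2 and 3. It replaces the representation formula and all the quoted theorems above. Beyond basic calculus and integration theory, it uses two textbook facts.

- **Vitali's lemma.** Every family of balls of bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family.
- **The dyadic maximal inequality.** For a finite measure $\rho$ on $Q_0$ and $1<\tau<\infty$, the operator $M_\rho\psi=\sup_{Q\in\mathcal D}\mathbf 1_Q\,\rho(Q)^{-1}\int_Q|\psi|\,d\rho$ has norm at most $\tau'$ on $L^\tau(\rho)$. This is used only in (c) and (d).

The geometric step uses one ball for each point and level, so there is no chain to sum over. It produces a maximal function in place of a fractional integral, which is why the weighted estimates become short.

The proof also needs fewer hypotheses than [DD]: there is no reverse doubling or extra integrability condition on $v^{-p'}$. Case (a) supplies the two-weight endpoint asked for in the last remark of [DD]. These refinements overlap with the later work cited above, and I claim no priority for them.

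Several ideas are borrowed.

- Half-filled balls come from proofs of Gustin's boxing inequality [G] and of the Meyers–Ziemer theorem [MZ].
- For $\alpha=0$, analogues of Proposition 2 are known locally [FPW] and on $\mathbb R^n$ [BMOPR]. The latter paper also derives two-weight Sobolev inequalities in this framework.
- Isoperimetric methods on irregular domains go back to Maz'ya; see [HK].
- The counting argument in case (b) is familiar from nonlinear approximation [T].
- The stopping cubes in (c) and (d) are standard; see for example [P].

## 2. An $L^1$ inequality

For an integrable $h\ge0$ on $Q_0$, put

$$
a_Q=\ell(Q)^{-m}\int_Qh\quad(Q\in\mathcal D),\qquad \mathcal Mh=\sup_{Q\in\mathcal D}a_Q\mathbf 1_{3Q}.
$$

**Proposition 2.** With $C$ depending only on $n$ and $L/\delta$,

$$
\int_\Omega|f-c|\,h\le C\int_\Omega|\nabla f|\,d^\alpha\,\mathcal Mh .
$$

We use the following elementary inequality, for a Lipschitz function $g$ on a ball $B$ of radius $r$:

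$$
\int_B\int_B|g(x)-g(y)|\,dx\,dy\le2^{n+1}r\,|B|\int_B|\nabla g|. \tag{4}
$$

For smooth $g$, integrate $|g(x)-g(y)|\le2r\int_0^1|\nabla g(tx+(1-t)y)|\,dt$, first in $x$ if $t\ge\frac12$ and first in $y$ otherwise. The Lipschitz case follows by approximation.

**Proof of Proposition 2.** Put $W=d^\alpha\mathcal Mh$ and $\kappa=1+2L/\delta$. Fix $\lambda>c$, and let $E$ be the open set $\{x\in\Omega:f(x)>\lambda\}$.

*Step 1: slide a ball.* Given $x\in E$, take a curve as in (1) and consider the balls $B(\gamma(t),\delta t/2)\subset\Omega$ for $0<t\le1$. The proportion of the ball filled by $E$ is continuous in $t$. It equals $1$ for small $t$, and it is at most $\frac12$ for $t=1$. So one of these balls $B$, of radius $r$ say, satisfies

$$
|B\cap E|=\tfrac12|B|,\qquad d\ge r\ \text{ on }B,\qquad x\in\kappa B. \tag{5}
$$

The last two properties come from (1). Apply Vitali's lemma to the balls $\kappa B$. We obtain disjoint balls $B_i$, each with the first two properties in (5), such that $E\subset\bigcup_i5\kappa B_i$.

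*Step 2: estimate one ball.* Let $B=B_i$ have radius $r$. Let $\ell$ be the smallest side length in $\mathcal D$ that is at least $10\kappa r$, or $\ell=\ell(Q_0)$ if there is none. In both cases $\ell\le20\kappa r$. At most $2^n$ cubes $Q\in\mathcal D$ of side $\ell$ meet $5\kappa B$, and each of them has $B\subset3Q$. Since $r\le d$ on $B$,

$$
\int_{\Omega\cap5\kappa B}h\le2^n\ell^m\,\mathcal Mh(y)\le Cr^{n-1}W(y)\qquad\text{for every }y\in B. \tag{6}
$$

The functions $f_k=\min\{1,k(f-\lambda)_+\}$ converge boundedly to $\mathbf 1_E$ as $k\to\infty$. For $g=f_k$, the left side of (4) therefore tends to $|B|^2/2$, by (5). Hence $r^{n-1}\le C\liminf_k\int_B|\nabla f_k|$. Together with (6), this gives

$$
\int_{\Omega\cap5\kappa B}h\le C\liminf_{k\to\infty}\int_B|\nabla f_k|\,W.
$$

*Step 3: add up.* Sum over the disjoint balls $B_i$ and use Fatou's lemma:

$$
\int_{\{f>\lambda\}}h\le C\liminf_{k\to\infty}\ k\int_{\{\lambda<f<\lambda+1/k\}}|\nabla f|\,W .
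$$

Now integrate over $\lambda>c$. For each $y$, the set of $\lambda$ with $\lambda<f(y)<\lambda+1/k$ has length $1/k$. So Fatou's lemma and Tonelli's theorem give

$$
\int_\Omega(f-c)_+\,h\le C\int_\Omega|\nabla f|\,W .
$$

The same argument applies to $-f$ and $-c$. ∎

## 3. Proof of Theorem 1

By duality, it suffices to bound $\int_\Omega|f-c|\,h$ for $h=u\phi$, where $\phi\ge0$ vanishes outside $\Omega$ and $\|\phi\|_{q'}\le1$. Condition (2), applied to cubes containing $\Omega$, shows that $\mu$ is finite on every cube used below. In particular $h$ is integrable. By Proposition 2 and Hölder's inequality, it is enough to prove

$$
\|v^{-1}\mathcal Mh\|_{L^{p'}(\Omega)}\le CK. \tag{7}
$$

Zeros of $v$ cause no difficulty, because (7) forces $\mathcal Mh=0$ almost everywhere on $\Omega\cap\{v=0\}$.

We may assume $\int h>0$. We discard the cubes with $a_Q=0$, so the remaining ones have $\mu(Q)>0$. Put

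$$
T_Q=a_Q\,\|v^{-1}\|_{L^{p'}(3Q\cap\Omega)}.
$$

A supremum is at most an $\ell^{p'}$ norm, so

$$
\|v^{-1}\mathcal Mh\|_{L^{p'}(\Omega)}\le\|(T_Q)_{Q\in\mathcal D}\|_{\ell^{p'}}. \tag{8}
$$

For $\Lambda\ge3$, condition (2) on the cube $\Lambda Q$ gives

$$
T_Q\le\Lambda^mK\,\mu(\Lambda Q)^{-1/q}\int_Qu\phi. \tag{9}
$$

### Case (a)

By Hölder's inequality, $\int_Qu\phi\le\mu(Q)^{1/q}$. So (9) with $\Lambda=3$ gives $T_Q\le3^mK$. Since $p'=\infty$, (8) gives (7).

### Case (b)

Take $\Lambda=3/\eta$. If $Q'\subset Q$, then $\Lambda Q'\subset\Lambda Q$. If also $\ell(Q')\le\ell(Q)/\Lambda$, then $\Lambda Q'\subset3Q=\eta\Lambda Q$, so $\mu(\Lambda Q')\le\theta\mu(\Lambda Q)$. Thus the numbers $\mu(\Lambda Q)^{-1/q}$ decay geometrically along the ancestors of any dyadic cube.

Let $\mathcal F$ be any family of $N$ of our cubes, and set

$$
G=\sum_{Q\in\mathcal F}\mu(\Lambda Q)^{-1/q}\,\mathbf 1_Q .
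$$

By the geometric decay, at each point this sum is at most a constant times its largest term. Hence

$$
\int G^q\,d\mu\le C\sum_{Q\in\mathcal F}\frac{\mu(Q)}{\mu(\Lambda Q)}\le CN.
$$

By (9) and Hölder's inequality,

$$
\sum_{Q\in\mathcal F}T_Q\le CK\int Gu\phi\le CKN^{1/q}.
$$

So in any finite family of cubes, the $N$-th largest $T_Q$ is at most $CKN^{-1/q'}$. Therefore

$$
\sum_QT_Q^{p'}\le(CK)^{p'}\sum_{N\ge1}N^{-p'/q'}.
$$

The series converges because $p<q$, and (8) gives (7).

### Cases (c) and (d)

We first thin out the cubes. Define $\mathcal S\subset\mathcal D$ recursively. It contains $Q_0$, and with each $P\in\mathcal S$ it contains the *successors* of $P$: the maximal dyadic cubes $Q\subset P$ with $a_Q>2a_P$.

If $P$ is the smallest member of $\mathcal S$ containing a given $Q\in\mathcal D$, then $a_Q\le2a_P$ and $3Q\subset3P$. So $\mathcal Mh\le2\sup_{P\in\mathcal S}a_P\mathbf 1_{3P}$. Arguing as in (8) and using $q'\le p'$, we get

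$$
\|v^{-1}\mathcal Mh\|_{L^{p'}(\Omega)}\le2\Big(\sum_{P\in\mathcal S}T_P^{q'}\Big)^{1/q'}. \tag{10}
$$

Since $m\le n$, each successor $Q$ of $P$ satisfies

$$
\frac{|Q|}{|P|}\le\Big(\frac{\ell(Q)}{\ell(P)}\Big)^m<\frac{\int_Qh}{2\int_Ph}.
$$

The successors are disjoint, so they fill at most half of $P$. Let $F_P$ be the rest of $P$. The sets $F_P$ are pairwise disjoint, and $|F_P|\ge|P|/2$.

Let $\rho$ be Lebesgue measure in case (c), and $\rho=\mu$ in case (d). In both cases $\rho(P)\le C\rho(F_P)$. So for $\psi\ge0$ and $1<\tau<\infty$,

$$
\sum_{P\in\mathcal S}\rho(P)\Big(\frac1{\rho(P)}\int_P\psi\,d\rho\Big)^{\tau}
\le C\sum_{P\in\mathcal S}\int_{F_P}(M_\rho\psi)^\tau\,d\rho
\le C\int\psi^\tau\,d\rho. \tag{11}
$$

In case (c), we have $\int_Pu\phi\le\|u\|_{L^s(3P)}\|\phi\|_{L^{s'}(P)}$. The hypothesis on $3P$ then gives

$$
T_P^{q'}\le(3^mK)^{q'}\,|P|\Big(\frac1{|P|}\int_P\phi^{s'}\Big)^{q'/s'}.
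$$

Apply (11) with $\psi=\phi^{s'}$ and $\tau=q'/s'>1$.

In case (d), put $\psi=\phi\,u^{1-q}\mathbf 1_{\{u>0\}}$. Then (9) with $\Lambda=3$ gives

$$
T_P^{q'}\le(3^mK)^{q'}\,\mu(P)\Big(\frac1{\mu(P)}\int_P\psi\,d\mu\Big)^{q'}.
$$

Apply (11) with $\tau=q'$.

In both cases $\int\psi^\tau d\rho\le\int\phi^{q'}\le1$, so (10) gives (7). This proves Theorem 1. ∎

## 4. Comparison with the statements in [DD]

Theorem numbers refer to the arXiv text, and $M$ is the Hardy–Littlewood maximal operator over cubes.

**Two weights, $p>1$ (Theorem 4.1).** Take $u=w_1^{1/q}$ and $v=w_2^{1/p}$. For $p<q$, the hypotheses are

$$
|Q|^{\frac{1-\alpha}n-1}\Big(\int_Qw_1\Big)^{1/q}\Big(\int_Qw_2^{1-p'}\Big)^{1/p'}\le K \tag{12}
$$

and reverse doubling of $w_1$ and $w_2^{1-p'}$. Case (b) applies. For $p=q$, the hypothesis is that for some $r>1$

$$
|Q|^{\frac{1-\alpha}n}\Big(\frac1{|Q|}\int_Qw_1^r\Big)^{\frac1{pr}}\Big(\frac1{|Q|}\int_Qw_2^{(1-p')r}\Big)^{\frac1{p'r}}\le K. \tag{13}
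$$

By Jensen's inequality in the last factor, case (c) applies with $s=pr$.

**One weight or no weight (Theorems 3.1–3.4).** Here $u=v=w$, with $w=1$ in the unweighted case. The hypotheses give

$$
\frac1p-\frac1q\le\frac{1-\alpha}n,\qquad
\|w\|_{L^q(Q)}\|w^{-1}\|_{L^{p'}(Q)}\le K|Q|^{1/q+1/p'}.
$$

The first inequality says that $n/q+n/p'\ge m$. So (2) holds for $Q\subset3Q_0$, with a different constant. If $p=1$, case (a) applies.

Let $p>1$. Unless $w$ vanishes almost everywhere, the cube condition forces $w>0$ almost everywhere. For $F\subset Q$ with $|F|\ge|Q|/2$, Hölder's inequality gives

$$
\frac{|Q|}2\le\int_Fw\,w^{-1}
\le\|w\|_{L^q(F)}\|w^{-1}\|_{L^{p'}(Q)}|Q|^{\frac1p-\frac1q}
\le K|Q|\Big(\frac{\mu(F)}{\mu(Q)}\Big)^{1/q}.
$$

So case (d) applies with $A=(2K)^q$.

**Two weights, $p=1$ (Theorem 4.2 and the final remark).** Suppose that $m>0$, $q=n/m$, and $(Mw_1)^{1/q}\le Kw_2$ almost everywhere in $\Omega$. Then (2) holds with $p=1$, $u=w_1^{1/q}$ and $v=w_2$. Case (a) gives

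$$
\Big(\int_\Omega|f-c|^q\,w_1\Big)^{1/q}\le CK\int_\Omega|\nabla f|\,d^\alpha w_2 .
$$

For $\alpha=1$ this is Theorem 4.2, and taking $w_1=w_2$ gives the last assertion of Theorem 3.4. For $\alpha<1$ it is the inequality for which the final remark of [DD] seeks sufficient conditions.

**Three misprints.** Conditions (12), (13) and $Mw_1\le Kw_2$ are the ones required by the proofs in [DD], which estimate the fractional integral $I_{1-\alpha}$ and the operator $M$. Condition (12) is also how [MP] quotes the theorem. The printed conditions differ from these, and the following test shows that they cannot be taken literally.

Let $n\ge2$, and let $\Omega$ be a ball with $0\in\partial\Omega$. Take $v=1$ and $u\approx|x|^{-\beta}$ near $0$. Test the Poincaré inequality on a bump of height $1$ and radius $\varepsilon$, centred on the inner normal at distance $3\varepsilon$ from $0$. Whatever constant is subtracted, the left side is at least a multiple of $\varepsilon^{n/q-\beta}$. The right side is at most a multiple of $\varepsilon^{n/p-1+\alpha}$. So the inequality forces

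$$
\beta+\frac np-\frac nq\le1-\alpha. \tag{14}
$$

1. In (12), the printed exponent is $\frac1n-1$. For $\alpha=0$ this agrees with ours. For $\alpha>0$ it admits $w_1=w_2=1$ with $1<p<n$ and $q=np/(n-p)$, which violates (14).
2. In (13), the printed exponent is $\frac\alpha n$. For $\alpha\le\frac12$, the printed condition implies (13) for $Q\subset3Q_0$ up to a constant, so Theorem 1 proves the printed statement too. For $\alpha>\frac12$ it admits $w_1=|x|^{-\alpha p}$ and $w_2=1$ with $1<p<n$, which violates (14).
3. In Theorem 4.2, the printed condition is $Mw_2\le w_1$, with the indices interchanged. It admits $w_2=1$ and $w_1=1+|x|^{-1/2}$, which violates (14).
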